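\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={16cm,23cm},centering]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\Ar}{\mathcal{A}^r}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hH}{\widehat H}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\imG}{im_G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

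\begin{document}
\title{The Lavrentiev phenomenon for every neo-Hookean energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barchiesi, Henao, Mora-Corral and Rodiac found a Lavrentiev gap between the regular deformations of a three-dimensional neo-Hookean body and their weak limits, provided that the volumetric term $H$ grows slowly at zero and at infinity. We remove both restrictions. The gap occurs for every $H$, and also in the incompressible model, and it can be arbitrarily large. The proof rests on a dipole with Jacobian equal to one. We also show that limits of homeomorphisms can produce the gap if and only if $\int_0^1H(t)^{1/4}t^{-1/2}\dd t<\infty$, and that in this case they do so in every smooth domain.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview of the problem and statement of the results}
Let $\Om\subset\R^3$ be a bounded Lipschitz domain. The neo-Hookean energy of a deformation $u:\Om\to\R^3$ is
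\[
E(u)=\int_\Om\big[|Du|^2+H(|\det Du|)\big]\dd x,
\]
where, throughout the paper,
\begin{equation}\label{eq:H}
H:(0,\infty)\to[0,\infty)\text{ is convex},\qquad \lim_{t\to0}H(t)=\lim_{t\to\infty}H(t)/t=\infty .
\end{equation}
The boundary condition is given by a smooth domain $\tOm\Subset\Om$ and an orientation-preserving bi-Lipschitz map $b:\Om\to\R^3$, with image $\Om_b$. As in \cite{BHMR26}, the \emph{regular} deformations form the class
\begin{align*}
\Ar=\Ar(\Om,\tOm,b):=\{u\in H^1(\Om,\R^3):{}& u=b\text{ in }\Om\setminus\tOm,\ u\text{ one-to-one a.e.},\ \det Du>0\text{ a.e.},\\
&\imG(u,\Om)=\Om_b\text{ a.e.},\ u^{-1}\in W^{1,1}(\Om_b,\R^3),\ E(u)<\infty\},
\end{align*}
where $\imG$ is the geometric image. The conditions on the image and on the inverse amount to saying that $u$ opens no cavity and satisfies condition INV of \cite{MS,CDL}; see \cite[Lemma 2.1]{Kal}. We use two subclasses,
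\[
\Ar_1:=\{u\in\Ar:\det Du=1\text{ a.e.}\},\qquad \cH:=\{u\in\Ar: u\text{ is a homeomorphism of }\Om\text{ onto }\Om_b\}.
\]
On $\Ar_1$ the energy is the Dirichlet integral plus a constant: this is the incompressible neo-Hookean model. For $\mathcal C\subset\Ar$ we denote by $\overline{\mathcal C}$ the set of weak $H^1$ limits of sequences in $\mathcal C$ \emph{with bounded energy}. The energy bound excludes open cavities. It also makes $\overline{\mathcal C}$ a subset of the full weak closure, so the gaps below hold for the latter as well.

Barchiesi, Henao, Mora-Corral and Rodiac \cite[Theorem 1.1]{BHMR26} proved that, for $\Om=B(0,4)$, there are $\tOm$ and $b$ with $\inf_{\Ar}E>\inf_{\overline{\Ar}}E$, under the additional hypothesis
\begin{equation}\label{eq:old}
H(t)\le ct^{-\alpha}\text{ near }0,\qquad H(t)\le ct^\beta\text{ near }\infty,\qquad \alpha<\tfrac13,\quad\beta<\tfrac32 .
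\end{equation}
Our main result is that no hypothesis of this kind is needed.

\begin{theorem}\label{th:main}
Let $H$ satisfy \eqref{eq:H}. For every $\Om$ and every $\lambda>0$ there exist a smooth domain $\tOm\Subset\Om$, diffeomorphic to a ball, and an orientation-preserving bi-Lipschitz map $b$ such that $\Ar_1\ne\emptyset$ and
\[
\inf_{\Ar}E\ \ge\ \inf_{\overline{\Ar}}E+\lambda,\qquad\qquad \inf_{\Ar_1}E\ \ge\ \inf_{\overline{\Ar_1}}E+\lambda .
\]
\end{theorem}

The behaviour of $H$ at zero does matter if the singular competitor has to be a limit of homeomorphisms. Our second result shows that the exact condition is
\begin{equation}\label{eq:I}
\int_0^1\frac{H(t)^{1/4}}{t^{1/2}}\dd t<\infty .
\end{equation}

\begin{theorem}\label{th:homeo}
Let $H$ satisfy \eqref{eq:H}, and let $\tOm\Subset\Om$ be any smooth domain.
\begin{enumerate}[(a)]
\item If \eqref{eq:I} holds, there is $b$ such that $\inf_{\Ar}E>\inf_{\overline{\cH}}E$. One can take $b$ equal to the identity outside an arbitrarily small ball, with a bi-Lipschitz constant independent of the radius.
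\item If \eqref{eq:I} fails, then $\overline{\cH}\subset\Ar$ for every $b$. In particular, $\inf_{\Ar}E\le\inf_{\overline{\cH}}E$.
\end{enumerate}
\end{theorem}

We make three comments. First, it is suggested in \cite{BHMR26} that the gap should disappear when $H$ is doubling and $H(t)\ge t^{-2}$. By Theorem \ref{th:main} it does not, while Theorem \ref{th:homeo}(b) shows what remains true for homeomorphisms.

Second, \eqref{eq:I} allows $H(t)=t^{-\alpha}$ near zero for all $\alpha<2$, and $H(t)=t^{-2}|\log t|^{-\gamma}$ exactly for $\gamma>4$. It imposes nothing at infinity, so it covers the usual choice $H(t)=t^2-\log t$, which \eqref{eq:old} excludes. Since $\cH\subset\Ar$, part (a) gives a gap between $\Ar$ and $\overline{\Ar}$, and one between $\cH$ and $\overline{\cH}$, in a prescribed domain. The data can be arbitrarily close to the identity in $W^{1,p}$ for any $p<\infty$.

Third, we do not decide whether $E$ attains its infimum on $\Ar$. When \eqref{eq:I} fails, we also leave open whether $\inf_\cH E=\inf_{\overline\cH}E$, and whether $\tOm$ can be prescribed in Theorem \ref{th:main}.

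\subsection{Lavrentiev gaps and weak limits in elasticity}
Energy gaps in elasticity go back to Ball's study of cavitation \cite{Ball}. Gaps among continuous deformations were found by Foss, Hrusa and Mizel \cite{FHM} and by Almi, Kr\"omer and Molchanova \cite{AKM}. The gap of \cite{BHMR26} is closer to the one of Hardt and Lin \cite{HL} for harmonic maps. It comes from the dipole of Conti and De Lellis \cite{CDL}, a weak limit of homeomorphisms in which a cavity is filled with distant material, so that the inverse jumps across a closed surface. Hypothesis \eqref{eq:old} ensures that this particular map and its approximations \cite{BHMR24a} have bounded energy.

Dole\v{z}alov\'a, Hencl and Mal\'y \cite{DHM} proved that limits of homeomorphisms with bounded energy satisfy INV if $H$ is doubling and $H(t)\ge t^{-2}$, and Kalayanamit \cite{Kal} deduced that these limits have a Sobolev inverse. The paper \cite{DHM} also contains a counterexample for $H(t)=t^{-\alpha}$, $\alpha<2$. We go beyond these results in two respects.

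\smallskip
\textbf{(i) Loss of compactness without compression.}
The dipoles of \cite{CDL,DHM} crush a surface to a point, which forces the Jacobian to be small. Ours crushes two surfaces onto a curve of dimension greater than one, and it preserves volume. The approximating maps are continuous and regular, but they are not homeomorphisms. Their topology is that of Bing's monotone map with figure-eight fibres \cite{Bing}, of which Kangasniemi and Onninen \cite{KO} gave a Sobolev version with finite distortion. The curve is produced by a snowflake construction in the spirit of \cite{DT}.

\smallskip
\textbf{(ii) The exact threshold for homeomorphisms.}
Condition \eqref{eq:I} closes the range between the theorem and the counterexample of \cite{DHM}. No doubling condition is used, and our counterexample has bounded Jacobians.

\subsection{Strategy of the proof and organisation of the paper}
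Section \ref{sec:prelim} recalls the lower semicontinuity theorem of \cite{BHMR24b} and lists the properties of the incompressible dipole. In Section \ref{sec:main} we deduce Theorem \ref{th:main} by shrinking $\tOm$ onto the singular set, following the argument of \cite[Theorem 3.2]{BHMR26}. Section \ref{sec:homeo} proves Theorem \ref{th:homeo}. For part (a) we put one pole of a dipole next to $\p\tOm$, as in \cite{HL}, and drag it along the boundary. For part (b) we refine the capacity argument of \cite{DHM}, which goes back to \cite{KM}. The two dipoles are constructed in Appendices \ref{app:A} and \ref{app:B}.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\sim g$ means $cg\le f\le Cg$.

\section{The relaxed energy and the incompressible dipole}\label{sec:prelim}
\subsection{The relaxed energy}
The geometric image is $\imG(u,X)=u(X\cap\Om_0)$, where $\Om_0$ is the full-measure set of points of approximate differentiability specified in \cite[Section 2]{BHMR24b}. We call $u\in H^1(\Om,\R^3)$ \emph{invertible} if it is one-to-one a.e., $\det Du\neq0$ a.e., and $\imG(u,\Om)=\Om_b$ a.e. As shown there, $w=u^{-1}$ then satisfies, for measurable $f\geq0$,
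\begin{equation}\label{eq:cov}
\int_\Om f(x,u(x))\,|\det Du|\dd x=\int_{\Om_b}f(w(y),y)\dd y,\qquad \nabla w(u(x))=Du(x)^{-1}\ \text{ a.e.},
\end{equation}
where $\nabla$ is the approximate gradient. In particular, for measurable $X\subset\Om$ and large $T$,
\begin{equation}\label{eq:equi}
|\imG(u,X)|\le T|X|+\sup_{t>T}\frac{t}{H(t)}\int_XH(|\det Du|)\dd x .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.1]{BHMR24b}}]\label{th:lsc}
Let $u_j\in\Ar$ have bounded energy. Then a subsequence converges weakly in $H^1$ to an invertible map $u$ with $u^{-1}\in BV(\Om_b,\R^3)$. Along it, $u_j^{-1}\to u^{-1}$ a.e., and
\[
E(u)+2|D^su^{-1}|(\Om_b)\le\liminf_{j\to\infty}E(u_j),
\]
where $D^s$ denotes the singular part of the derivative.
\end{theorem}

\subsection{The incompressible dipole}
The following theorem is proved in Appendix \ref{app:A}.

\begin{theorem}\label{th:dipole}
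Let $B$ be an open ball. There are a map $v\in H^1_{\rm loc}(\R^3,\R^3)$, equal to the identity outside $B$, and compact sets $F\subset K\subset B$ with $|K\setminus F|=0$, such that:
\begin{enumerate}[(i)]
\item $\det Dv=1$ a.e., and $v$ is a locally bi-Lipschitz homeomorphism between two open sets of full measure, the first of which contains $\R^3\setminus K$;
\item $(\R^3\cup\{\infty\})\setminus K$ is diffeomorphic to $\R^3$;
\item for every open $V$ with $K\subset V\subset B$ there are maps $v_n\rightharpoonup v$ in $H^1_{\rm loc}$, equal to $v$ outside $V$ and one-to-one a.e., with $\det Dv_n=1$ a.e., $\imG(v_n,B)=B$ a.e., and $v_n^{-1}\in W^{1,1}_{\rm loc}(\R^3,\R^3)$;
\item for some ball $O\subset B$ and some $d>0$, the function $\min\{\dist(v^{-1},F),d\}$ takes a.e.\ in $O$ only the values $0$ and $d$, each on a set of positive measure.
\end{enumerate}
\end{theorem}

The maps $v_n$ are compositions $\Xi\circ\Psi_\e$. The fixed map $\Xi$ sends the rim of a disc $D$ to a point, so that $\Xi(D)$ is a closed surface. The map $\Psi_\e$ flattens a thin cylinder onto a thin coin around $D$. Every cross-section of the cylinder is therefore wrapped around $\Xi(D)$. In the limit the cylinder is a segment, and $v^{-1}$ jumps across $\Xi(D)$ from one end of the segment to the other. The set $F$ is the material enclosed by that surface.

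\section{Proof of Theorem \ref{th:main}}\label{sec:main}
Fix a ball $B\Subset\Om$ and let $v,F,K$ be as in Theorem \ref{th:dipole}. We first turn $v$ into a boundary datum, using the conjugation trick of Palais \cite{Pal}.

\begin{lemma}\label{le:patch}
For every open $V$ with $K\subset V\subset B$ there are a smooth domain $\tOm$ diffeomorphic to a ball, with $K\subset\tOm\subset V$, and an orientation-preserving bi-Lipschitz homeomorphism $b$ of $\R^3$ with $b=v$ outside $\tOm$.
\end{lemma}

\begin{proof}
Identify $(\R^3\cup\{\infty\})\setminus K$ with Euclidean space, with $\infty$ as the origin. The complement of $V$ is compact there, and the complement of $\overline B$ is a neighbourhood of the origin. A radial contraction in these coordinates gives a diffeomorphism $h$ of $\R^3$, equal to the identity outside a compact subset of $\R^3\setminus K$, with $h(\R^3\setminus V)\cap\overline B=\emptyset$. Put $\tOm=h^{-1}(B)$.

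By (i), the map $v\circ h^{-1}\circ v^{-1}$, defined on $v(\R^3\setminus K)$, extends by the identity to a bi-Lipschitz homeomorphism $g$ of $\R^3$. Put $b=g\circ h$. If $x\notin\tOm$, then $v$ fixes $h(x)$, and so $b(x)=v(x)$. As $b$ is the identity near infinity, it preserves orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\zeta$ be the function in (iv). It is not constant on $O$, so $|D_i\zeta|(O)>0$ for some $i$. Choose a positive diagonal matrix $M$ with $\det M=1$ and with $M_{ii}$ so small that
\begin{equation}\label{eq:M}
|D_i(\zeta\circ M^{-1})|(MO)=|D_i\zeta|(O)/M_{ii}\ge\lambda .
\end{equation}
Lemma \ref{le:patch} gives domains $\tOm_1\supset\tOm_2\supset\cdots$ with intersection $K$, and corresponding maps $b_j$. Let $\mathcal C_j$ stand either for $\Ar(\Om,\tOm_j,Mb_j)$ or for its incompressible subclass. The classes $\mathcal C_j$ decrease with $j$. By (iii) they are nonempty and $Mv\in\overline{\mathcal C_j}$. Thus $m_j:=\inf_{\mathcal C_j}E$ is finite and nondecreasing. It suffices to prove that
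\begin{equation}\label{eq:goal}
m_j\ge\inf_{\overline{\mathcal C_j}}E+\lambda\qquad\text{for all large }j .
\end{equation}
This is clear if $m_j\to\infty$, because $E(Mv)<\infty$.

Otherwise, take $u_j\in\mathcal C_j$ with $E(u_j)\le m_j+1/j$, and let $u$ be a limit given by Theorem \ref{th:lsc}. Then $u\in\overline{\mathcal C_j}$ for all $j$, and $u=Mv$ a.e.\ outside $F$. Both maps are invertible with image $M\Om$. Hence, at a.e.\ point of $M\Om$, their inverses either coincide or both belong to $F$. It follows that
\[
\min\{\dist(u^{-1},F),d\}=\zeta\circ M^{-1}\quad\text{a.e.}
\]
The left-hand side is a $1$-Lipschitz function of $u^{-1}$, so $|D(\zeta\circ M^{-1})|\le|Du^{-1}|$ as measures. On $MO$ the first measure is singular, since $\zeta$ takes only two values on $O$. By \eqref{eq:M}, $|D^su^{-1}|(M\Om)\ge\lambda$. Theorem \ref{th:lsc} now gives $\lim_jm_j\ge E(u)+2\lambda$, which implies \eqref{eq:goal}.
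\end{proof}

\section{A variant for limits of homeomorphisms}\label{sec:homeo}
\subsection{The integral condition}
Set $\hH(t):=1+\max\{H(\min\{t,1\}),H(1)\}$. This function is continuous and, by convexity of $H$, nonincreasing. Moreover $\hH\le1+H(1)+H$, and $H\le C\hH$ on each interval $(0,T]$.

\begin{lemma}\label{le:kappa}
There is a continuous nonincreasing function $\kappa:(0,\infty)\to[1,\infty)$ with
\begin{equation}\label{eq:kappa}
\kappa(r)^2=\hH\big(r^2\kappa(r)\big),\qquad \lim_{r\to0}r^2\kappa(r)=0,
\end{equation}
and $\int_0^1\kappa\dd r<\infty$ if and only if \eqref{eq:I} holds. If \eqref{eq:I} holds, then $t^2\hH(t)$ is bounded and $t\hH(t)$ is integrable on $(0,1)$.
\end{lemma}

\begin{proof}
Let $h(s)=\hH(s^2)^{1/4}$, so that \eqref{eq:I} means $\int_0^1h<\infty$. The map $s\mapsto s/h(s)$ is an increasing homeomorphism of $(0,\infty)$. Define $\kappa$ by $\kappa(s/h(s))=h(s)^2$. For $r=s/h(s)$ we have $r^2\kappa(r)=s^2$, which gives \eqref{eq:kappa}. For $y>h(1)$ we have $|\{\kappa>y^2\}|=|\{h>y\}|/y$. By the layer-cake formula, $\kappa$ is integrable near zero if and only if $h$ is.

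Finally, $sh(s)\le\int_0^sh$ bounds $t^2\hH(t)$, and $t\hH=(t^2\hH)^{3/4}\,\hH^{1/4}t^{-1/2}$.
\end{proof}

\subsection{The gap in an arbitrary domain}
Write $x=(x',x_3)$, $r=|x'|$, $\R^3_-=\{x_3<0\}$ and $S=\{0\}\times[-1,1]$. The following dipole is constructed in Appendix \ref{app:B}.

\begin{theorem}\label{th:dipole2}
Assume \eqref{eq:I}. There are a compact null set $K\subset\{x_3\le-1\}\cup S$ and maps $v_\e\in H^1_{\rm loc}(\R^3,\R^3)$, $0\le\e<1$, equal to the identity outside $B(0,5)$, such that:
\begin{enumerate}[(i)]
\item $v_\e$ is a bi-Lipschitz homeomorphism for $\e>0$;
\item $0<\det Dv_\e\le C$ a.e.\ and $\int_{B(0,5)}\big[|Dv_\e|^2+\hH(\det Dv_\e)\big]\dd x\le C$, uniformly in $\e$;
\item on each closed set disjoint from $K$, $v_\e=v_0$ for all small $\e$;
\item $v_0$ is Lipschitz on $\{|x_3|\le1\}$ and is the identity on $\{x_3=0\}$, and $v_0(x)=(x',rx_3/(1+r))$ when $r\le1$ and $|x_3|\le1+r$;
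\item $v_0(\R^3_-\setminus K)=\R^3_-\cup B_0$ a.e., where $B_0\subset\{0<y_3<\frac12\}$ is open and $\frac12e_3\in\p B_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:homeo}(a)]
The function $H_1(t)=H(t)-H(1)-H'_+(1)(t-1)$ is nonnegative and superlinear. Put
\[
\cE(u;X):=\int_X\big[|Du-I|^2+H_1(\det Du)\big]\dd x .
\]
Let $L\ge5$ be a large number to be chosen, $P=Le_1$, and $O=B(\frac12e_3,\frac14)$.

\smallskip
\textbf{Step 1: dragging a boundary point.}
Let $\varrho(x)$ be the distance from $x$ to the vertical line through $P/2$. Let $\Phi$ rotate $x$ about that line by the angle $\pi\vartheta(\varrho(x)-L/2,x_3)$, where $\vartheta$ is smooth, supported in the unit disc, and $\vartheta(0)=1$. Then $\Phi$ is a volume-preserving diffeomorphism, it preserves $x_3$, and $\Phi(P)=0$.

Points have zero capacity in the plane, so the support and the Dirichlet integral of $\vartheta$ can be taken arbitrarily small. We may thus assume that $\Phi$ is the identity outside a solid torus $\mathcal T\subset\{|x_3|\le1\}$ with $\int_{\mathcal T}(1+|D\Phi|^2)\le1$. By (ii) and (iv),
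\begin{equation}\label{eq:C0}
\cE(v_0\circ\Phi;\R^3_-)<C_0,\qquad\text{with $C_0$ independent of }L .
\end{equation}

\textbf{Step 2: pulling the singular set into the half-space.}
For $0<\rho<\frac12$ let $f(r)$ equal $1+\rho$ on $[0,\rho]$, vanish on $[2\rho,\infty)$, and be affine in between. Let $\chi$ vanish outside $(-1,4)$ and be affine on $[-1,0]$ and on $[0,4]$, with $\chi(0)=1$. The map $\Sigma_\rho(x)=x+f(r)\chi(x_3)e_3$ is bi-Lipschitz. It satisfies $K\subset\Sigma_\rho(\R^3_-)$, and $1\le\det D\Sigma_\rho\le3$ in $\R^3_-$.

In $\R^3_-$, the maps $v_0\circ\Sigma_\rho$ and $v_0$ differ only in the cylinder $\{r<2\rho,\ -1<x_3<0\}$. In its part $r<\rho$, $D\Sigma_\rho$ is bounded independently of $\rho$. In its part $r>\rho$, (iv) gives
\[
v_0\circ\Sigma_\rho(x)=\Big(x',\ \frac r{1+r}\big(x_3+f(r)(1+x_3)\big)\Big),
\]
whose gradient is bounded independently of $\rho$, because $r|f'|\le3$. Hence, by (ii) and the monotonicity of $\hH$, the energy of $v_0\circ\Sigma_\rho$ in the cylinder tends to zero with $\rho$. As $\Phi$ is fixed, \eqref{eq:C0} also holds for $V:=v_0\circ\Sigma_\rho\circ\Phi$ when $\rho$ is small. In addition, $V$ maps $\p\R^3_-\setminus B(P,\frac12)$ into $\p\R^3_-$, and $V(\R^3_-)$ differs from $\R^3_-\cup B_0$ by a set of measure $O(\rho^2)$. Fix a small $\rho$.

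\smallskip
\textbf{Step 3: the boundary datum.}
Applying the same similarity to the reference and deformed configurations only multiplies $E$ by a constant. We may thus assume that $0\in\p\tOm$ with outer normal $e_3$, and magnify by a large factor. Then $B(0,3L)\subset\Om$, and in this ball $\tOm$ coincides with $T^{-1}(\R^3_-)$, where $T(x)=(x',x_3-\psi(x'))$ and $\|\psi\|_{C^1(\R^2)}$ is as small as we wish. Put
\[
u_\e:=T^{-1}\circ v_\e\circ\Sigma_\rho\circ\Phi\circ T .
\]
By (iii) there is $\e_1>0$, independent of the magnification, such that all the maps $u_\e$ with $\e\le\e_1$ agree outside $\tOm$. Let $b=u_{\e_1}$. It is the identity outside $B(0,3L)$, and it has the properties stated in the theorem once the magnification is undone. By (i)--(iii), $u_0\in\overline\cH$. By Step 2 and (v), for all large magnifications we have $\cE(u_0;\tOm)<C_0$ and
\begin{equation}\label{eq:geom}
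|O\cap b(\tOm)|\ge c_0,\qquad|O\setminus b(\tOm)|\ge c_0,\qquad b^{-1}(O)\cap\p\tOm\subset B(P,1),
\end{equation}
with $c_0>0$ independent of $L$.

For $u\in\Ar\cup\{u_0\}$ we have $\int_{\tOm}Du=\int_{\tOm}Db$ and $\int_{\tOm}\det Du=|b(\tOm)|$, so $E(u)-\cE(u;\tOm)$ does not depend on $u$. It remains to show that, for large $L$, no $u\in\Ar$ satisfies $\cE(u;\tOm)\le C_0$.

\smallskip
\textbf{Step 4: the lower bound.}
Suppose that $u$ is such a map, and let $w=u^{-1}$. The constants below depend neither on $L$ nor on the magnification. The trace of $u-\id$ vanishes on a part of $\p\tOm$ which, before magnification, contains a fixed relatively open set. The corresponding Sobolev inequality is scale invariant, so
\begin{equation}\label{eq:L6}
\|u-\id\|_{L^6(\tOm)}\le C .
\end{equation}
Therefore $X=\tOm\cap u^{-1}(O)$ has measure at most $C$, and by \eqref{eq:cov}
\[
\int_{O\cap b(\tOm)}|Dw|\dd y=\int_X|\cof Du|\dd x\le C .
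\]
Let $\zeta=(|w-P|-1)_+$ in $O\cap b(\tOm)$ and $\zeta=0$ in the rest of $O$. Since $w\in W^{1,1}$ equals $b^{-1}$ outside $b(\tOm)$, the last property in \eqref{eq:geom} shows that $\zeta\in W^{1,1}(O)$. The second property and Poincar\'e's inequality give $\int_O\zeta\le C$. By the first property, $|w-P|\le C$ on a set $Y\subset O\cap b(\tOm)$ with $|Y|\ge c_0/2$.

Now \eqref{eq:equi}, with $H_1$ in place of $H$, gives $|w(Y)|\ge c$. On $w(Y)$ we have $|u-\id|\ge L-C$. This contradicts \eqref{eq:L6} if $L$ is large.
\end{proof}

\subsection{Regularity of the limits when the integral diverges}
In this subsection we assume that \eqref{eq:I} fails.

\begin{lemma}\label{le:cut}
Given $M>0$ and $r_0>0$, there is $\rho\in(0,r_0/2)$ with the following property. For each $y_0\in\R^3$ there is a Lipschitz function $\phi:\R^3\to[0,1]$, equal to $0$ in $B(y_0,2\rho)$ and to $1$ outside $B(y_0,r_0)$, such that $\int_\Om|D(\phi\circ u)|\le r_0$ for all $u\in\Ar$ with $E(u)\le M$.
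\end{lemma}

\begin{proof}
By Lemma \ref{le:kappa}, $N:=\int_{2\rho}^{r_0}\kappa\to\infty$ as $\rho\to0$. Between the two spheres put $\phi(y)=N^{-1}\int_{2\rho}^{|y-y_0|}\kappa$. Write $r=|u(x)-y_0|$ and $J=\det Du(x)$. If $J\le r^2\kappa(r)$, then $\kappa(r)^2\le\hH(J)$ by \eqref{eq:kappa}. Otherwise $\kappa(r)^2\le J\kappa(r)/r^2$. So, by \eqref{eq:cov},
\[
\int_{\{2\rho<r<r_0\}}\kappa(r)^2\dd x\le\int_\Om\hH(J)\dd x+4\pi N\le C(1+N).
\]
The Cauchy--Schwarz inequality gives $\int_\Om|D(\phi\circ u)|\le CN^{-1}(1+N)^{1/2}$, which tends to zero.
\end{proof}

Fix $g\in C^\infty_c(\Om_b,\R^3)$. For a subset $D$ of a horizontal plane put
\[
\Lambda(u,D):=\int_Dg(u)\cdot(\p_1u\times\p_2u)\dd x' .
\]
The next lemma is the only place where everywhere injectivity is used.

\begin{lemma}\label{le:bubble}
Fix $M>0$. Let $u\in\cH$, and let $D$ be a horizontal disc of radius at most $\rho$, centred in the closure of $\tOm$. Assume that $u|_D$ and $u|_{\p D}$ are in $H^1$, that $E(u)+\int_D(|\p_1u|^2+|\p_2u|^2)\le M$, and that the curve $u|_{\p D}$ has length at most $\rho$. Then $\Lambda(u,D)\to0$ as $\rho\to0$, uniformly in $u$ and $D$.
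\end{lemma}

\begin{proof}
Close the surface $u|_D$ with the cone over $u|_{\p D}$ from a point $y_0\in u(\p D)$. The cone lies in $\overline B(y_0,\rho)$ and has area at most $\rho^2$. We obtain a continuous $H^1$ map of the two-sphere. Its image is a null set, since $u$ is injective and $\imG(u,\Om)$ has full measure in $\Om_b$. Let $n(y)$ be its Brouwer degree and let $W=\{n\ne0\}$. For every smooth vector field, the integral of $n$ times its divergence equals its flux through the surface; see \cite[Section 2]{DHM}. Hence $|Dn|(\R^3)\le M+\rho^2$, so $\|n\|_{L^{3/2}}\le C$, and
\[
|\Lambda(u,D)|\le C|W\cap\Om_b|^{1/3}+C\rho^2 .
\]

Given $r_0>0$, let $\rho$ be small, take $\phi$ from Lemma \ref{le:cut}, and put $\zeta=(\phi\chi_W)\circ u$. Let $x\in\Om\setminus\overline D$. If $u(x)\in B(y_0,2\rho)$, then $\zeta=0$ near $x$. If not, injectivity shows that $u(x)$ is off the closed surface, so $\chi_W\circ u$ is constant near $x$. Thus $|D\zeta|\le|D(\phi\circ u)|$ in $\Om\setminus\overline D$. As $0\le\zeta\le1$, we get $|D\zeta|(\Om)\le r_0+\pi\rho^2$.

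The set $W$ lies in the convex hull of a fixed compact subset of $\Om_b$, and this hull does not cover the open set $\Om_b$. Therefore $\zeta$ vanishes on a fixed nonempty open subset of $\Om\setminus\tOm$. Poincar\'e's inequality gives
\[
\big|u^{-1}\big(W\setminus B(y_0,r_0)\big)\big|\le\int_\Om\zeta\le C(r_0+\rho^2).
\]
Since $r_0$ is arbitrary, \eqref{eq:equi} shows that $|W\cap\Om_b|\to0$ uniformly as $\rho\to0$.
\end{proof}

We also need a concentration lemma of P.-L.~Lions \cite{Lions}; see also \cite{FMS}. If uniformly bounded functions $a_j,b_j,c_j$ converge weakly to $a,b,c$ in $H^1$ of a planar open set, then along a subsequence
\begin{equation}\label{eq:Lions}
c_j\,da_j\wedge db_j-c\,da\wedge db\ \text{ converges weakly-$*$ to a purely atomic measure.}
\end{equation}
We recall why. Wente's inequality \cite{Wente} bounds $|\int c\,da\wedge db|$ by $C\|Da\|_2\|Db\|_2\|Dc\|_2$ for compactly supported functions. By approximating $c$ with smooth functions, it gives $c\,da_j\wedge db_j\rightharpoonup c\,da\wedge db$. Up to terms that tend to zero in $L^1$, what remains is $(c_j-c)\,d(a_j-a)\wedge d(b_j-b)$. By the same inequality, its limit $\nu$ satisfies $|\int\psi^3\dd\nu|\le(\int\psi^2\dd\mu)^{3/2}$ for all test functions $\psi$ and some finite measure $\mu$. This forces $\nu$ to be atomic.

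\begin{proof}[Proof of Theorem \ref{th:homeo}(b)]
Let $u_j\in\cH$ have bounded energy and converge weakly to $u$. By Theorem \ref{th:lsc}, $u$ is invertible, $E(u)<\infty$, and we may assume that $w_j=u_j^{-1}$ converges a.e.\ to $w=u^{-1}$. Let $\Om_t=\Om\cap\{x_3=t\}$, and let $w_j^3$ be the third component of $w_j$. For smooth $\psi$, \eqref{eq:cov} and the Sobolev regularity of $w_j$ give
\[
\int\psi'(t)\Lambda(u_j,\Om_t)\dd t=\int_{\Om_b}g\cdot D(\psi\circ w_j^3)\dd y=-\int_{\Om_b}\psi(w_j^3)\dive g\dd y .
\]
Hence, for a.e.\ $t$,
\begin{equation}\label{eq:slice}
\Lambda(u_j,\Om_t)=\int_{\{w_j^3<t\}}\dive g\dd y\ \longrightarrow\ \int_{\{w^3<t\}}\dive g\dd y .
\end{equation}

By Fatou's lemma, for a.e.\ $t$ a subsequence of $u_j|_{\Om_t}$ converges to $u|_{\Om_t}$ weakly in $H^1(\Om_t)$. By \eqref{eq:Lions}, along a further subsequence the measures $\Lambda(u_j,\cdot)-\Lambda(u,\cdot)$ on $\Om_t$ converge to an atomic measure $\nu$. All these measures are supported in the closure of $\tOm$.

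Let $x_0$ be a point of $\Om_t$ in that closure. Let $D_s\subset\Om_t$ be the disc of radius $s$ about $x_0$, and $l_j(s)$ the length of $u_j|_{\p D_s}$. Then $\int_0^{s_0}l_j(s)^2s^{-1}\dd s\le C$. By Fatou's lemma, for each $\rho>0$ there is a set of positive measure of radii $s<\rho$ with $\liminf_jl_j(s)<\rho$. Also, $\Lambda(u_j,D_s)\to\Lambda(u,D_s)+\nu(D_s)$ for a.e.\ $s$. Letting $\rho\to0$ and using Lemma \ref{le:bubble}, we obtain $\nu(\{x_0\})=0$.

Thus $\nu=0$, and the limit in \eqref{eq:slice} equals $\Lambda(u,\Om_t)$. Integrating in $t$ and using \eqref{eq:cov},
\[
-\int_{\Om_b}w^3\dive g\dd y=\int_\Om g(u)\cdot(\p_1u\times\p_2u)\dd x=\int_{\Om_b}\sgn\big(\det Du(w)\big)\,g\cdot\nabla w^3\dd y .
\]
This holds for every $g$, and likewise for the other two components. So $w\in W^{1,1}$ and $Dw=\sgn(\det Du(w))\nabla w$. For a Sobolev map $Dw=\nabla w$, and here $\nabla w\neq0$ a.e. Therefore $\det Du>0$ a.e., and $u\in\Ar$.
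\end{proof}

\appendix

\section{The incompressible dipole}\label{app:A}
We prove Theorem \ref{th:dipole}. The dipole is built on the sphere $\Sp$ and moved to $\R^3$ at the end.

\subsection{A volume-preserving snowflake map}

\begin{lemma}\label{le:G}
There are $\delta\in(0,\frac18)$ and a homeomorphism $G=G(\zeta,z)$ of $\C\times(\R/2\pi\mathbb Z)$, equal to the identity for $|\zeta|\ge\frac14$, with the following properties. On $\{\zeta\ne0\}$ it is smooth and $\det DG=1$. The curve $G(\{\zeta=0\})$ has two-dimensional Hausdorff measure zero. For $0<|\zeta|\le1$,
\begin{equation}\label{eq:G}
|D_\zeta G|\le C|\zeta|^\delta,\qquad|\p_zG|\le C|\zeta|^{-1/8}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the generator.} Write $\zeta=x_1+ix_2$. Let $a_0$ and $a_1$ be diffeomorphisms of $\C$, equal to the identity outside a disc, with $a_0$ radial, $a_1$ area preserving, and
\[
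a_0(\zeta)=2^{3/4}\zeta,\qquad a_1(\zeta)=1+2^{-1/4}x_1+i\,2^{1/4}x_2\qquad\text{near }0 .
\]
One obtains $a_1$ by cutting off the Hamiltonians of a linear flow and of a translation. Let $l\in C_c^\infty(\C)$ equal $-x_2$ near $0$. Define
\[
A(\zeta,z)=\big(a_1(a_0(\zeta)),\,z+l(\zeta)\big),\qquad Q(\zeta,z)=(e^{iz}\zeta,z),\qquad g=Q\circ A\circ Q^{-1}.
\]
The diffeomorphism $g$ commutes with the screw motions $(\zeta,z)\mapsto(e^{is}\zeta,z+s)$. Its Jacobian depends only on $|\zeta|$, and equals $\Delta:=2^{3/2}$ near the axis. The columns of $Dg(0)$ are $\sqrt2e_1$, $e_2-e_3$ and $e_2+e_3$. Hence, on the axis, all the singular values of $Dg$ equal $\sqrt2$.

Replacing $g$ by $n^{-1}g(n\,\cdot)$ with a large integer $n$, we may assume that $g$ is the identity for $|\zeta|\ge\frac14$. For a large integer $N$ let $T_k=\{|\zeta|<N^{-k}/4\}$. On $T_1$ we have $\det Dg=\Delta$, and the singular values of $Dg$ lie in $[1,\frac32]$.

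\smallskip
\textbf{Step 2: iteration.} The map $g_k=N^{-k}g(N^k\cdot)$ is the identity outside $T_k$, maps $T_k$ onto itself, and commutes with $z\mapsto z+2\pi$. Let $f_k=g_0\circ\dots\circ g_{k-1}$. By the chain rule, on $T_k$ we have $\det Df_k=\Delta^k$, and the singular values of $Df_k$ lie in $[1,(\frac32)^k]$. Moreover $f_j=f_k\circ g_k$ outside $T_{k+1}$ for all $j>k$. Consequently the maps $f_k^{-1}$ are uniformly Lipschitz, and $|f_{k+1}-f_k|\le C(\frac3{2N})^k$. So $f_k$ converges uniformly to a homeomorphism $f$, which is smooth off the axis.

The image of one period of the axis is covered by $N^k$ sets of diameter $C(\frac3{2N})^k$. Since $N^k(\frac3{2N})^{2k}\to0$, it has two-dimensional measure zero. Put $\mu=\log_N\Delta$ and $\nu=\log_N\frac32$, and note that $\mu>2\nu$. The Jacobian of $f$ is a function $J(r)$ of $r=|\zeta|$, and
\[
J(r)\sim r^{-\mu},\qquad|Df|\le Cr^{-\nu}\qquad(0<r\le1).
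\]

\textbf{Step 3: restoring the volume.} Define $R(\varrho)$ by $\int_0^{R(\varrho)}J(r)r\dd r=\varrho^2/2$. For $\varrho\ge\frac14$ we have $R(\varrho)=\varrho$, because $f$ maps the tube of radius $\varrho$ onto itself. For $\varrho\le1$ we have $R\sim\varrho^{2/(2-\mu)}$ and $R'\sim R/\varrho$. The map $G(\zeta,z)=f(R(|\zeta|)\zeta/|\zeta|,z)$ has Jacobian one, and
\[
|D_\zeta G|\le C\frac{R^{1-\nu}}{|\zeta|}\le C|\zeta|^{\frac{\mu-2\nu}{2-\mu}},\qquad|\p_zG|\le C|\zeta|^{-\frac{2\nu}{2-\mu}} .
\]
Both fractions belong to $(0,\frac18)$ when $N$ is large.
\end{proof}

\subsection{A volume-preserving version of Bing's map}
On $\Sp\subset\C^2$ use the coordinates
\[
(\zeta_1,\zeta_2)=(\sqrt t\,e^{i\varphi},\sqrt{1-t}\,e^{i\theta}),\qquad t\in[0,1],\quad\varphi,\theta\in[0,2\pi].
\]
The volume element is $\frac12\dd t\dd\varphi\dd\theta$, that is, the area element of $\zeta_1$ times $\mathrm d\theta$. Taking $(\zeta,z)=(\zeta_1,\theta)$, we regard $G$ as a volume-preserving homeomorphism of $\Sp$.

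Let $q$ be the concentric map \cite{SC} of the square $[0,2\pi]^2$ onto the closed unit disc. It is positively homogeneous about the centre, and maps the boundary of the square onto the unit circle with constant speed. It is bi-Lipschitz and piecewise smooth, it multiplies areas by $1/(4\pi)$, and $\pi|q(\varphi,\theta)|=\max\{|\varphi-\pi|,|\theta-\pi|\}$. Define $\eta(t)\in[0,\pi]$ by $\int_0^\eta\sin^2s\dd s=\pi t/2$, and set
\[
\Xi_0:=\Big(2q\sqrt{1-|q|^2}\,\sin\eta,\ \ \cos\eta+i(1-2|q|^2)\sin\eta\Big),\qquad\Xi:=G\circ\Xi_0 .
\]
On the boundary of the coordinate box, $\Xi_0=(0,e^{-i\eta})$. Hence $\Xi_0:\Sp\to\Sp$ is well defined and continuous. On the open box it is a locally bi-Lipschitz homeomorphism onto the complement of that half-circle. The map $q\mapsto(2q\sqrt{1-|q|^2},1-2|q|^2)$ into the two-sphere multiplies areas by $4$, and $\eta'\sin^2\eta=\pi/2$. So $\Xi_0$ has Jacobian one, after replacing $q$ by $\bar q$ if necessary. Put
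\[
F=\{\im\zeta_1\le0\},\qquad K=F\cup\{\zeta_2\in[0,1]\},\qquad\Sigma=\Xi_0^{-1}(\{\zeta_1=0\}),\qquad\Gamma=G(\{\zeta_1=0\}).
\]
The set $\Sigma$ is contained in $K$ and in the union of two great spheres, and $\Xi$ is a locally bi-Lipschitz homeomorphism of $\Sp\setminus\Sigma$ onto $\Sp\setminus\Gamma$.

\begin{lemma}\label{le:Xi}
We have $\Xi\in H^1$ and $\Xi^{-1}\in W^{1,1}$. With $d=|\zeta_1||\zeta_2|$ and $m=|q|^{-1/4}(1-|q|)^{\delta-1}$,
\begin{equation}\label{eq:Xi}
|D\Xi|^2\le Cm\,d^{-5/6},\qquad|\p_\theta\Xi|^2\le Cm\,d,\qquad\int_0^{2\pi}m\dd\theta\le C\big(\sin\tfrac\varphi2\big)^{\delta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=1-|q|$. The first component $\zeta$ of $\Xi_0$ satisfies $|\zeta|\sim|q|s^{1/2}\sin\eta$. Its derivatives in $\varphi$ and $\theta$ are $O(s^{-1/2}\sin\eta)$, while those of the second component are $O(\sin\eta)$. Also $|\p_\eta\Xi_0|=1$. By \eqref{eq:G},
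\begin{gather*}
|\p_\varphi\Xi|+|\p_\theta\Xi|\le C\sin\eta\,\big(s^{-1/2}|\zeta|^\delta+|\zeta|^{-1/8}\big)\le Cm^{1/2}(\sin\eta)^{7/8},\\
|\p_\eta\Xi|\le C|\zeta|^{-1/8}\le Cm^{1/2}(\sin\eta)^{-1/8}.
\end{gather*}
We have $\sin\eta\sim d^{2/3}$, $|\nabla\eta|\sim d^{-1/3}$ and $|\nabla\varphi|,|\nabla\theta|\le1/d$. This gives the first two bounds. The third follows from $m\le C(|q|^{-1/4}+s^{\delta-1})$, together with $\pi|q|\ge|\theta-\pi|$ and $s\ge c\min\{\sin\frac\varphi2,\sin\frac\theta2\}$.

Since $d^2=t(1-t)$, the gradient of $\Xi$ is square integrable. In a chart, almost every coordinate line meets $\Sigma$ in a locally finite set, and $\Xi$ is continuous. Hence $\Xi\in H^1$. The inverse is locally Lipschitz off $\Gamma$, and $\int|D\Xi^{-1}|=\int|\cof D\Xi|<\infty$. Almost every coordinate line misses $\Gamma$, which has two-dimensional measure zero. Hence $\Xi^{-1}\in W^{1,1}$.
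\end{proof}

\subsection{The approximating sequence}
Let $z=\im\zeta_1$ and $p=\re\zeta_1+\sqrt{1-z^2}$, so that the volume element is $\mathrm dp\dd z\dd\theta$. We identify a subset of the rectangle $\mathcal R=[0,\frac32]\times[-\frac12,\frac12]$ with the set of points of $\Sp$ whose $(p,z)$ belongs to it. Since $|\zeta_2|^2=p(2\sqrt{1-z^2}-p)$, the pair $(\sqrt p\,e^{i\theta},z)$ is a smooth chart on the solid cylinder $\mathcal R$. Put $\ell=1/100$ and
\[
\mathcal R_0=[0,1]\times[-\ell,\ell],\qquad S=\{0\}\times[-\ell,\ell],\qquad D=[0,1]\times\{0\}.
\]
Thus $S\subset K$ is a segment and $D$ is a disc.

For $(P,z)\in\mathcal R$ write $\sigma=(P-1)_+$ and $\tau=(|z|-\ell)_+$. Choose $C^{1,1}$ functions $\alpha(P)$ and $\beta(z)$, with $\beta$ odd, which vanish near $P=\frac32$ and $|z|=\frac12$ respectively, and satisfy
\begin{align*}
\alpha&=P-\sigma^2\quad\text{for }P\le1+\ell,&-4&\le\alpha'<1\quad\text{for }P>1,\\
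\beta&=z-\tau^3\sgn z\quad\text{for }|z|\le2\ell,&-\tfrac18&\le\beta'<1\quad\text{for }|z|>\ell .
\end{align*}
Then $1-\alpha'\beta'$ vanishes on $\mathcal R_0$ and is positive elsewhere. Let $\chi(P,z)$ be smooth, even in $z$, supported in $\{\sigma,\tau<\ell\}$, and equal to $1$ on a rectangular neighbourhood $\mathcal N$ of $\mathcal R_0$. For $\e\ge0$ define
\[
p_\e=P-\alpha\beta'+\e\,\p_z(Pz\chi),\qquad Z_\e=z-\alpha'\beta+\e\,\p_P(Pz\chi),\qquad k_\e:=\p_Pp_\e=\p_zZ_\e .
\]
From now on constants may depend on $\chi$, but not on $\e$. For small $\e$ we have $k_\e\ge c$ outside $\mathcal N$. On $\mathcal N$,
\[
p_\e=\sigma^2+3\tau^2(P-\sigma^2)+\e P,\qquad Z_\e=(2\sigma+\e)z+(1-2\sigma)\tau^3\sgn z,
\]
and therefore
\begin{equation}\label{eq:N}
k_\e\sim\sigma+\tau^2+\e,\quad\ p_\e\sim\sigma^2+P(\tau^2+\e),\quad\ |\p_zp_\e|\le CP\tau,\quad\ 2\sigma|z|\le|Z_\e|\le Ck_\e .
\end{equation}

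Consider the maps of $\Sp$ given in $\mathcal R$ by
\[
X_\e(P,z,\theta)=(p_\e,z,\theta),\qquad Y_\e(P,z,\theta)=(P,Z_\e,\theta),
\]
and by the identity elsewhere. Both have Jacobian $k_\e$. In the chart, $X_\e$ multiplies the first variable by $\sqrt{p_\e/P}$. The function $p_\e/P$ is uniformly Lipschitz, is at least $c$ outside $\mathcal N$, and is positive if $\e>0$. Hence, for small $\e>0$,
\[
\Psi_\e:=Y_\e\circ X_\e^{-1}
\]
is a bi-Lipschitz homeomorphism of $\Sp$ with Jacobian one, and $|D\Psi_\e|\le C$ outside $X_\e(\mathcal N)$.

For $\e=0$, the maps $X_0$ and $Y_0$ are locally bi-Lipschitz homeomorphisms of $\Sp\setminus\mathcal R_0$ onto $\Sp\setminus S$ and $\Sp\setminus D$ respectively. So $\Psi_0:\Sp\setminus S\to\Sp\setminus D$ is a locally bi-Lipschitz homeomorphism with Jacobian one, independent of $\chi$. It preserves $\theta$ and the signs of $p$ and $z$, so it maps $\Sp\setminus K$ into itself. We have $\Psi_\e\to\Psi_0$ pointwise off $S$. Moreover $\Psi_\e=\Psi_0$ outside $X_0(\supp\chi)$, and this set can be placed in any given neighbourhood of $S$ by the choice of $\chi$.

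\begin{lemma}\label{le:energy}
The maps $v_\e:=\Xi\circ\Psi_\e$ are bounded in $H^1$ as $\e\to0$.
\end{lemma}

\begin{proof}
Outside $X_\e(\mathcal N)$ the Dirichlet integral is at most $C\int|D\Xi|^2$. On $X_\e(\mathcal N)$ we drop the index $\e$, and regard $P$ and $Z$ as functions of the reference point $(p,z,\theta)$. We have $k\nabla P=\nabla p-\p_zp\,\nabla z$, with $|\nabla p|^2\le Cp$ and $|\nabla z|\le1$. By \eqref{eq:N},
\[
k^2|\nabla P|^2\le Cp\le CPk .
\]
Thus $|\nabla\sqrt P|^2+|\nabla Z|^2\le C/k$. Also $|\nabla\theta|^2\le C/p$. The chain rule and \eqref{eq:Xi} give
\[
|Dv_\e|^2\le Cm\big(d^{-5/6}/k+d/p\big),
\]
where $m$ and $d$, and $\varphi$ and $\zeta_1$ below, are evaluated at the point $(P,Z,\theta)$. The volume element is $k\dd P\dd z\dd\theta$, so
\begin{equation}\label{eq:int}
\int_{X_\e(\mathcal N)}|Dv_\e|^2\le C\int_{\mathcal N}\big(\sin\tfrac\varphi2\big)^{\delta-1}\Big(d^{-5/6}+\frac{k\,d}p\Big)\dd P\dd z .
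\end{equation}
Since $\zeta_1=P-\sqrt{1-Z^2}+iZ$, we have $|\zeta_1|\sim|P-1|+|Z|$ and $d\sim\sqrt P\,|\zeta_1|$. In particular $d^{-5/6}\le CP^{-5/12}|P-1|^{-5/6}$.

If $P\le1$, then $p\sim Pk$, so $kd/p\le CP^{-1/2}$. Also $\re\zeta_1\le|Z|$, so $\sin\frac\varphi2\ge c$.

If $P>1$, then \eqref{eq:N} gives $d\le Ck$ and $k^2\le Cp$, so $kd/p\le C$. It also gives
\[
2\sin\tfrac\varphi2\ge|\sin\varphi|=\frac{|Z|}{|\zeta_1|}\ge\frac{c|Z|}{\sigma+|Z|}\ge c|z| .
\]
In both cases the integrand in \eqref{eq:int} is at most $C|z|^{\delta-1}P^{-1/2}|P-1|^{-5/6}$, which is integrable.
\end{proof}

\subsection{Proof of Theorem \ref{th:dipole}}
Let $v=\Xi\circ\Psi_0$. We first check (i)--(iv) on $\Sp$. Property (i) follows from the descriptions of $\Xi$ and $\Psi_0$. For (ii), the coordinates $(\zeta_1,\theta)$ identify $\Sp\setminus K$ with the product of an open half-disc and $(0,2\pi)$. For (iii), choose $\chi$ with $X_0(\supp\chi)\subset V$. Then $v_\e\rightharpoonup v$ by Lemma \ref{le:energy}. The maps $v_\e$ are locally bi-Lipschitz between open sets of full measure, they have Jacobian one, and $v_\e^{-1}=\Psi_\e^{-1}\circ\Xi^{-1}\in W^{1,1}$ by Lemma \ref{le:Xi}.

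For (iv), take $x_0\in D\setminus\Sigma$. The map $\Psi_0^{-1}$ sends the points near $x_0$ on one side of $D$ into $\{z<-\ell\}\subset F$. It sends those on the other side into $\{z>\ell\}$, which has positive distance from $F$. So (iv) holds for all small neighbourhoods $O$ of $\Xi(x_0)$.

It remains to pass to $\R^3$. Choose $x_\infty\notin K\cup\mathcal R$ near which $\Xi$ is smooth. There is a volume-preserving diffeomorphism $T$ of $\Sp$ with $T=\Xi$ near $x_\infty$. Indeed, after a rotation and in a volume-preserving chart, the germ of $\Xi$ is a map $f$ with $f(0)=0$. The germs $f(s\,\cdot)/s$ join it to $Df(0)$, which is joined to the identity in $SL(3)$. This path is generated by time-dependent divergence-free fields vanishing at the origin. Writing them as curls and cutting off the potentials gives $T$.

The maps $T^{-1}\circ v$ and $T^{-1}\circ v_\e$ are the identity on a fixed small ball about $x_\infty$, and they map its complement into itself. Conjugate them by a diffeomorphism $\Sp\setminus\{x_\infty\}\to B$ with constant Jacobian, radial about $-x_\infty$, and extend them by the identity. The resulting maps, with the images of $F$ and $K$, satisfy (i)--(iv). \qed

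\section{A dipole that is a limit of homeomorphisms}\label{app:B}
We prove Theorem \ref{th:dipole2}. Material is first pushed through the neck of an hourglass, and the neck is then stretched into the segment $S$.

\smallskip
\textbf{Step 1: the profile.}
Let $\gamma$ be the inverse of $r\mapsto\int_0^r1/\kappa$. Then $\gamma'=\kappa(\gamma)$, so $\gamma$ is increasing and concave, with $\gamma(0)=0$. By Lemma \ref{le:kappa} there is $s_0\in(0,\frac18]$ with $\gamma(s_0)\le\frac18$ and, on $(0,s_0]$,
\begin{equation}\label{eq:gamma}
\gamma^2\gamma'\le1,\qquad\gamma(s)^3\le3s,\qquad\hH(\gamma^2\gamma')=\gamma'^2,\qquad\int_0^{s_0}\gamma'^2\dd s=\int_0^{\gamma(s_0)}\kappa\dd r<\infty .
\end{equation}
For $0\le\eta\le s_0$ define an increasing homeomorphism $\phi_\eta$ of $\R$ by
\begin{align*}
\phi_\eta(-\tfrac12\pm s)&=\pm\min\{\gamma(s),s/\eta^2\}&&\text{for }0\le s\le s_0,\\
\phi_\eta(\sigma)&=\tfrac12+\sigma\max\{\sigma^2,\eta^2\}&&\text{for }|\sigma|\le s_0,\\
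\phi_\eta(\sigma)&=\sigma&&\text{for }|\sigma|\ge1,
\end{align*}
where the minimum means $\gamma(s)$ if $\eta=0$. On the three remaining intervals $\phi_\eta$ is affine; there it does not depend on $\eta$. For $\eta\ge2s_0$ let $\phi_\eta=\id$, and for $s_0\le\eta\le2s_0$ interpolate affinely in $\eta$. Put
\[
j_\eta(\sigma):=\frac{\max\{|\phi_\eta(\sigma)|,\eta\}^2}{\max\{|\sigma|,\eta\}^2}\,\phi_\eta'(\sigma).
\]
We claim that, uniformly in $\eta$,
\begin{gather}
0<j_\eta\le C,\qquad|\eta\,\p_\eta\phi_\eta|\le C,\qquad\int_{-1}^1\big[\phi_\eta'^2+\hH(j_\eta)\big]\dd\sigma\le C,\label{eq:phi1}\\
\phi_\eta'\le C\quad\text{and}\quad j_\eta\ge c\qquad\text{for }|\sigma|\le\eta .\label{eq:phi2}
\end{gather}
The bound on $\eta\,\p_\eta\phi_\eta$ is read off from the formulas. So are the bounds $\phi_\eta'\le C$ and $j_\eta\sim1$, except when $\eta\le s_0$ and $s=|\sigma+\frac12|\le s_0$. In that case $\frac38\le|\sigma|\le\frac58$, and there are two possibilities.

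Where $s/\eta^2<\gamma(s)$, we have $\sigma^2j_\eta=\max\{|\phi_\eta|^3/s,1\}\in[1,3]$ by \eqref{eq:gamma}. Elsewhere $\phi_\eta'=\gamma'\le\gamma/s\le\eta^{-2}$, so $\gamma^2\gamma'\le\sigma^2j_\eta\le1$, and $\hH(j_\eta)\le\gamma'^2$. Finally, replacing an arc of $\gamma$ by its chord does not increase $\int\gamma'^2$. This proves the claim.

\smallskip
\textbf{Step 2: the hourglass.}
For $(\xi,\tau)\in\R^2\times\R$ let
\[
\Pi_\e(\xi,\tau)=(\max\{|\tau|,\e\}\,\xi,\ \tau),\qquad h=1-|\xi| .
\]
For $|\xi|<1$ put $\sigma=\tau/h$, $\eta=\e/h$ and $f_\e(\xi,\tau)=h\,\phi_\eta(\sigma)$. For $|\xi|\ge1$ put $f_\e=\tau$. Define $U_\e$ by
\[
U_\e\big(\Pi_\e(\xi,\tau)\big)=\Pi_\e\big(\xi,f_\e(\xi,\tau)\big),
\]
and let $U_0$ be the identity on $\{y_3=0\}$. Only the points with $|\tau|<h$ are moved. If $\e>0$, then $\eta\ge\e$, and $f_\e=\tau$ when $h\le\e/(2s_0)$. So $U_\e$ is a bi-Lipschitz homeomorphism for $\e>0$.

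We have $\p_\tau f_\e=\phi_\eta'$ and $\p_hf_\e=\phi_\eta-\sigma\phi_\eta'-\eta\,\p_\eta\phi_\eta$. Hence, for $|\tau|<h$,
\[
\det DU_\e=j_\eta(\sigma),\qquad|DU_\e|\le\frac{C(1+\phi_\eta'(\sigma))}{\max\{|\tau|,\e\}} .
\]
The volume element is $\max\{|\tau|,\e\}^2\dd\xi\dd\tau$. By \eqref{eq:phi1}, the integral of $|DU_\e|^2+\hH(\det DU_\e)$ over any bounded set is bounded uniformly in $\e$. By \eqref{eq:phi2}, on the neck $N_\e=\{|y'|\le\e,\ |y_3|\le\e\}$ we have $|DU_\e|\le C/\e$ and $\det DU_\e\ge c$.

\smallskip
\textbf{Step 3: stretching the neck.}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Let $T(s)=\max\{-1,\min\{s,1\}\}$ and $r_\e=\max\{r,\e\}$. Define
\[
\Theta_\e(x)=x-\chi(|x|)\,T\Big(\frac{x_3}{1+r_\e}\Big)e_3,\qquad v_\e=U_\e\circ\Theta_\e .
\]
The maps $\Theta_\e$ are uniformly Lipschitz, and $\det D\Theta_\e\ge r_\e/(1+r_\e)$. This gives (i) and the bounds on the Jacobian in (ii). To bound the integral in (ii) for $\e>0$, split $B(0,5)$ into three parts.
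\begin{itemize}
\item The cylinder $\Theta_\e^{-1}(N_\e)=\{r\le\e,\ |x_3|\le1+\e\}$ contributes at most $C\e^2(\e^{-2}+\hH(c\e))$.
\item On the preimage of $\{\max\{|y'|,\e\}\le|y_3|\le1\}$, the map $\Theta_\e$ is a translation by $\pm e_3$, and Step 2 applies.
\item On the rest, $v_\e=\Theta_\e$, and the contribution is at most $C+C\int_0^5\hH(cr)\,r\dd r$.
\end{itemize}
The first and third quantities are bounded by Lemma \ref{le:kappa}.

\smallskip
\textbf{Step 4: the limit.}
Set
\[
K=S\cup\{\Pi_0(\xi,-h/2)-e_3:|\xi|\le1\},\qquad B_0=\Pi_0(\{0<\tau<h/2\}).
\]
A closed set disjoint from $K$ misses the cylinder of Step 3 for small $\e$, and outside that cylinder $\Theta_\e=\Theta_0$. At the points of its image that can be moved by $U_\e$ or $U_0$, the numbers $|\tau|$, $h$, $|\sigma|$ and $|\sigma+\frac12|$ are bounded away from zero. There, for small $\e$, we have $\phi_\eta(\sigma)=\phi_0(\sigma)$ and $|f_\e|>\e$, so $U_\e=U_0$. This proves (iii). It follows that $v_\e\rightharpoonup v_0$ in $H^1_{\rm loc}$, and (ii) for $\e=0$ follows from Fatou's lemma.

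On $\{|x_3|\le1+r\}$ we have $v_0=\Theta_0$, which gives (iv). Finally, $\Theta_0$ preserves $\R^3_-$ up to a null set, and $f_0(\xi,0)=h/2$ for $|\xi|<1$. This gives (v). \qed

\begin{thebibliography}{99}

\bibitem{AKM} S.~Almi, S.~Kr\"omer, and A.~Molchanova. A new example for the Lavrentiev phenomenon in nonlinear elasticity. \emph{Z. Angew. Math. Phys.}, 75:Paper No.~2, 2024.

\bibitem{Ball} J.~M. Ball. Discontinuous equilibrium solutions and cavitation in nonlinear elasticity. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 306:557--611, 1982.

\bibitem{BHMR24a} M.~Barchiesi, D.~Henao, C.~Mora-Corral, and R.~Rodiac. On the lack of compactness in the axisymmetric neo-Hookean model. \emph{Forum Math. Sigma}, 12:e26, 2024.

\bibitem{BHMR24b} M.~Barchiesi, D.~Henao, C.~Mora-Corral, and R.~Rodiac. A relaxation approach to the minimization of the neo-Hookean energy in 3D. \emph{SIAM J. Math. Anal.}, 56:7830--7845, 2024.

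\bibitem{BHMR26} M.~Barchiesi, D.~Henao, C.~Mora-Corral, and R.~Rodiac. A Lavrentiev phenomenon in the neo-Hookean model. Preprint, arXiv:2603.22873, 2026.

\bibitem{Bing} R.~H. Bing. Decompositions of $E^3$. In \emph{Topology of 3-manifolds and related topics}, pages 5--21. Prentice-Hall, 1962.

\bibitem{CDL} S.~Conti and C.~De~Lellis. Some remarks on the theory of elasticity for compressible Neohookean materials. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2:521--549, 2003.

\bibitem{DT} G.~David and T.~Toro. Reifenberg flat metric spaces, snowballs, and embeddings. \emph{Math. Ann.}, 315:641--710, 1999.

\bibitem{DHM} A.~Dole\v{z}alov\'a, S.~Hencl, and J.~Mal\'y. Weak limit of homeomorphisms in $W^{1,n-1}$ and (INV) condition. \emph{Arch. Ration. Mech. Anal.}, 247:Paper No.~80, 2023.

\bibitem{FHM} M.~Foss, W.~J. Hrusa, and V.~J. Mizel. The Lavrentiev gap phenomenon in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.}, 167:337--365, 2003.

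\bibitem{FMS} A.~Freire, S.~M\"uller, and M.~Struwe. Weak compactness of wave maps and harmonic maps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 15:725--754, 1998.

\bibitem{HL} R.~Hardt and F.-H. Lin. A remark on $H^1$ mappings. \emph{Manuscripta Math.}, 56:1--10, 1986.

\bibitem{Kal} P.~Kalayanamit. Sobolev regularity of the inverse for minimizers of the neo-Hookean energy satisfying condition INV. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 2025. arXiv:2405.12156.

\bibitem{KO} I.~Kangasniemi and J.~Onninen. Fibers of monotone maps of finite distortion. arXiv:2201.03995, 2022.

\bibitem{KM} P.~Koskela and J.~Mal\'y. Mappings of finite distortion: the zero set of the Jacobian. \emph{J. Eur. Math. Soc.}, 5:95--105, 2003.

\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The limit case, part 2. \emph{Rev. Mat. Iberoam.}, 1(2):45--121, 1985.

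\bibitem{MS} S.~M\"uller and S.~J. Spector. An existence theory for nonlinear elasticity that allows for cavitation. \emph{Arch. Rational Mech. Anal.}, 131:1--66, 1995.

\bibitem{Pal} R.~S. Palais. Extending diffeomorphisms. \emph{Proc. Amer. Math. Soc.}, 11:274--277, 1960.

\bibitem{SC} P.~Shirley and K.~Chiu. A low distortion map between disk and square. \emph{J. Graphics Tools}, 2(3):45--52, 1997.

\bibitem{Wente} H.~C. Wente. An existence theorem for surfaces of constant mean curvature. \emph{J. Math. Anal. Appl.}, 26:318--344, 1969.

\end{thebibliography}

\end{document}
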